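\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[small,labelfont=it,margin=1em]{caption}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\renewcommand{\P}{\mathbb{P}}
\numberwithin{equation}{section}

\begin{document}

\title{Multi-range percolation on oriented trees:\\ a short derivation of the asymptotics of the critical curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study oriented percolation on the $d$-ary tree in which edges of length one are open with probability~$p$ and edges of length~$k$ are open with probability~$q$. De Lima, Szab\'o and Valesin obtained a two-term expansion of the threshold~$q_c(p)$ as~$k\to\infty$, and showed that~$q_c(p)$ strictly exceeds the branching process value~$(1-pd)/d^k$. We give one short proof of both results, with explicit bounds valid for every~$k$. It expresses the excess~$pd+q_cd^k-1$ as the rate at which open paths collide along a single ray, and estimates this rate directly.
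\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

Multi-range percolation on oriented trees was introduced by de Lima, Rolla and Valesin~\cite{LRV19} in order to understand how a percolation threshold depends on the range of the edges. Long edges of a fixed range~$k$ are added to a regular tree, so that a vertex can be reached along several paths. Such collisions between paths are the only difference between the cluster and a branching process.

In~\cite{LSV23}, de Lima, Szab\'o and Valesin measured their effect by finding the first correction to the branching process threshold for large~$k$. Their proof encodes the cluster as a multi-type branching process, whose types are subsets of a tree of height~$k-1$. It then compares this process with single-type ones and estimates two generations of its mean matrix. By a separate coupling argument they showed that the two thresholds differ for every~$k$.

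Couronn\'e~\cite{C23} and Couronn\'e, Gallo and Rolla~\cite{CGR25} later characterized the threshold by means of a finite matrix. In~\cite{CGR25} this is the transition matrix of a Markov chain that runs along one ray of the tree. That paper also derives a recursion along the ray and deduces, in the notation introduced below,
\begin{equation}\label{eq:cgr}
\frac{1-pd}{d^k(1-p^k)}\le q_c(p)\le \frac{1-pd}{d^k-pd}.
\end{equation}
This gives a second proof that the thresholds differ. It places the coefficient of~$d^{-2k}$ between~$0$ and~$(1-pd)pd$, but does not determine it. We know of no proof of the expansion other than the original one. The purpose of this note is to give a short one.

\subsection{Description of the model and results}

Fix integers~$d,k\ge2$. The vertices of our graph are those of the rooted tree in which everyone has~$d$ children. The root is called~$o$, and the \emph{height} of a vertex is its distance to~$o$ in the tree. From each vertex there is an oriented \emph{short} edge to each child, and an oriented \emph{long} edge to each descendant~$k$ levels below. Edges are open independently, the short ones with probability~$p$ and the long ones with probability~$q$. We write~$v\to w$ if an oriented open path, possibly with no edges, leads from~$v$ to~$w$. Set
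\[
\mathscr C:=\{v:o\to v\},\qquad q_c=q_c(p):=\inf\{q:\P(|\mathscr C|=\infty)>0\}.
\]

We assume throughout that~$0\le p<d^{-1}$. Then
\begin{equation}\label{eq:trivial}
0<\frac{1-pd}{d^k}\le q_c\le\frac1{d^k}.
\end{equation}
The lower bound holds because the expected number of open paths with~$n$ edges starting at~$o$ is~$(pd+qd^k)^n$. The upper bound holds because the long edges alone generate a branching process with mean~$qd^k$.

The following statements are quantitative forms of Theorems~1.1 and~1.2 of~\cite{LSV23} (numbered as in the arXiv version).

\begin{theorem}\label{thm:strict}
For all~$d,k\ge2$ and~$p\in(0,d^{-1})$,
\[
q_c(p)\ge\frac{1-pd}{d^k}+\frac{(1-pd)^2p^2d}{d^{2k}}>\frac{1-pd}{d^k}.
\]
\end{theorem}

\begin{theorem}\label{thm:main}
For all~$d,k\ge2$ and~$p\in[0,d^{-1})$,
\[
\left|\,q_c(p)-\frac{1-pd}{d^k}-\frac{(1-pd)^2p^2d}{1-p^2d}\cdot\frac1{d^{2k}}\right|\le\frac{(pd)^k+9d^{-k}}{d^{2k}}.
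\]
In particular, for fixed~$p$ and~$d$, the left-hand side is~$o(d^{-2k})$ as~$k\to\infty$.
\end{theorem}

The limit theorems for the cluster that are also proved in~\cite{LSV23} are not treated here.

\subsection{Discussion of proofs and organization of the paper}

We work at~$q=q_c$ and on a single ray. In Section~\ref{sec:basic} we show that~$pd+q_cd^k-1$ equals the average number of collisions per vertex of the cluster, where a collision is a vertex that is reached through both of its incoming edges. The reduction to a ray and the recursion~\eqref{eq:rec} come from~\cite{CGR25}, where the recursion is written for a time-reversed process. The two facts about criticality that we need have classical proofs, which we include. One uses an embedded branching process, as in~\cite{PPS06,CGR25}, and the other is Hammersley's argument~\cite{H57}.

In Section~\ref{sec:asymp} we count collisions and prove Theorem~\ref{thm:main}. The dominant ones arise when one path takes~$j$ short edges and then a long edge, while another takes the same steps in the opposite order. Their total weight is
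\[
\sum_{j\ge1}d^{k+j}p^{2j}q^2=q^2d^k\cdot\frac{p^2d}{1-p^2d},
\]
which explains the coefficient in the theorem. To bound the other collisions, we cut two paths at their last common vertex and apply the BK inequality. This device is familiar from the lace expansion, through which van der Hofstad and Sakai~\cite{HS05} found the analogous correction for spread-out models on~$\mathbb Z^d$. Here a single inclusion--exclusion step suffices.

Section~\ref{sec:curve} reads off Theorem~\ref{thm:strict} from the same estimate, together with a conjecture from~\cite{CGR25}. No result of~\cite{LRV19,LSV23,CGR25} is assumed.

\section{Basic facts about connection probabilities}\label{sec:basic}

Fix a ray of the tree starting at~$o$, and name its vertices~$0,1,2,\dots$ by their heights. Let
\[
u_n:=\P(0\to n)\quad\text{for }n\ge0,\qquad u_n:=0\quad\text{for }n<0.
\]
A path between two vertices of the ray stays on the ray. Hence~$u_n$ is a polynomial in~$p$ and~$q$, and~$u_n=p^n$ for~$0\le n<k$. By symmetry, $\P(v\to w)=u_n$ whenever~$w$ is a descendant of~$v$ lying~$n$ levels below it.

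\begin{lemma}\label{lem:crit}
At~$q=q_c$ we have~$u_n\le d^{-n}$ for every~$n\ge0$, and~$\sum_{n\ge0}d^nu_n=\infty$.
\end{lemma}

\begin{proof}
Fix~$n\ge1$. For each~$v$ whose height is a multiple of~$n$, let its offspring be the vertices~$w$ lying~$n$ levels below it with~$v\to w$. The offspring sets of different vertices depend on disjoint sets of edges. Starting from~$o$, we obtain a branching process with mean~$d^nu_n$ that is contained in~$\mathscr C$. Therefore~$d^nu_n\le1$ for all~$q<q_c$, and by continuity also for~$q=q_c$.

Now suppose that the series converges at~$q_c$. Then there is~$N\ge1$ with
\[
a:=\sum_{n=N}^{N+k-1}d^nu_n<1.
\]
By continuity, $a<1$ still holds at some~$q>q_c$; fix such a~$q$. If~$\mathscr C$ is infinite, there is an infinite open path from~$o$. Each of its edges increases the height by at most~$k$. So for every~$\ell$ the path contains vertices~$o=v_0\to v_1\to\dots\to v_\ell$ whose successive height differences lie in~$[N,N+k-1]$. For a given sequence, these~$\ell$ connections depend on disjoint sets of edges, so the expected number of such sequences is~$a^\ell$. Letting~$\ell\to\infty$ gives~$\P(|\mathscr C|=\infty)=0$, which contradicts~$q>q_c$.
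\end{proof}

\emph{From now on,~$q=q_c$.} We say that there is a \emph{collision} at~$n$ if there are two open paths from~$0$ to~$n$, one ending with a short edge and the other with a long edge. Let~$c_n$ be the probability of this event; it is zero for~$n<k$. Define
\[
\Delta:=pd+qd^k-1,\qquad U(z):=\sum_{n\ge0}u_nz^n,\qquad K(z):=\sum_{n\ge0}c_nz^n.
\]
Both series converge for~$0\le z<d$, since~$c_n\le u_n\le d^{-n}$.

\begin{lemma}\label{lem:identity}
We have~$\displaystyle\Delta=\lim_{z\uparrow d}\frac{K(z)}{U(z)}$.
\end{lemma}

\begin{proof}
A vertex~$n\ge1$ is reached through a short edge with probability~$pu_{n-1}$, and through a long edge with probability~$qu_{n-k}$. By inclusion--exclusion,
\begin{equation}\label{eq:rec}
u_n=pu_{n-1}+qu_{n-k}-c_n.
\end{equation}
Multiplying by~$z^n$ and summing over~$n\ge1$, we get
\[
pz+qz^k-1=\frac{K(z)-1}{U(z)}.
\]
By Lemma~\ref{lem:crit}, $U(z)\to\infty$ as~$z\uparrow d$.
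\end{proof}

\section{Asymptotics for large range}\label{sec:asymp}

\subsection{Bounds on the collision rate}

Put~$r:=p^2d$ and note that~$r<d^{-1}\le1/2$. Both theorems come from the following estimate.

\begin{proposition}\label{prop:main}
We have
\begin{equation}\label{eq:twosided}
q^2d^k\sum_{j=1}^{k-1}r^j(1-q)^{j-1}\;\le\;\Delta\;\le\;q^2d^k\,\frac r{1-r}+p^k+3(pdq)^2.
\end{equation}
\end{proposition}

Before proving it, let us deduce the expansion.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let~$x:=qd^k=1-pd+\Delta$. By~\eqref{eq:trivial}, $\Delta\ge0$ and~$x\le1$. Since~$(1-q)^{j-1}\ge1-(j-1)q$, the sum in~\eqref{eq:twosided} is at least
\[
\frac r{1-r}-\frac{r^k}{1-r}-\frac{qr^2}{(1-r)^2}\ge\frac r{1-r}-3d^{-k}.
\]
The two bounds in~\eqref{eq:twosided} therefore give
\begin{equation}\label{eq:almost}
\left|\Delta-\frac{x^2}{d^k}\cdot\frac r{1-r}\right|\le p^k+3d^{-2k}.
\end{equation}
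In particular~$\Delta\le3d^{-k}$, so that~$0\le x^2-(1-pd)^2\le2\Delta\le6d^{-k}$. As~$r/(1-r)\le1$, we may replace~$x^2$ by~$(1-pd)^2$ in~\eqref{eq:almost} at the cost of increasing the right-hand side to~$p^k+9d^{-2k}$. Now divide by~$d^k$ and use~$\Delta/d^k=q_c-(1-pd)/d^k$.
\end{proof}

\subsection{Counting collisions}

Proposition~\ref{prop:main} follows by summing two bounds on~$c_n$.

\begin{lemma}[Lower bound]\label{lem:lower}
For every~$n\ge0$,
\[
c_n\ge q^2\sum_{j=1}^{k-1}p^{2j}(1-q)^{j-1}u_{n-k-j}.
\]
\end{lemma}

\begin{lemma}[Upper bound]\label{lem:upper}
For every~$n\ge0$,
\[
c_n\le p^kq\,u_{n-k}+p^2q^2\sum_{j\ge0}u_j^2\,u_{n-k-1-j}+p^2q^2\sum_{j\ge0}u_ju_{j+2k-2}\,u_{n-2k-j}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Multiply each inequality by~$z^n$, sum over~$n$, divide by~$U(z)$ and let~$z\uparrow d$. By Lemma~\ref{lem:identity}, the first inequality becomes the lower bound in~\eqref{eq:twosided}, and the second becomes
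\[
\Delta\le p^kqd^k+rq^2d^k\sum_{j\ge0}d^ju_j^2+p^2q^2\sum_{j\ge0}d^{j+2k}u_ju_{j+2k-2}.
\]
We have~$u_j=p^j$ for~$j<k$, and~$u_j\le d^{-j}$ for all~$j$ by Lemma~\ref{lem:crit}. Hence
\[
\sum_{j\ge0}d^ju_j^2\le\frac1{1-r}+2d^{-k},\qquad
\sum_{j\ge0}d^{j+2k}u_ju_{j+2k-2}\le d^2\sum_{j\ge0}d^{-j}\le2d^2.
\]
Since~$qd^k\le1$ and~$2r\le(pd)^2$, the upper bound in~\eqref{eq:twosided} follows.
\end{proof}

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
For~$1\le j\le k-1$ such that~$m:=n-k-j\ge0$, let~$D_j$ be the event that the following conditions hold (see Figure~\ref{fig:diamond}):
\begin{itemize}
\item $0\to m$;
\item the two paths~$(m,m+1,\dots,m+j,n)$ and~$(m,m+k,m+k+1,\dots,n)$ are open;
\item the long edges of the ray starting at~$m+1,\dots,m+j-1$ are closed.
\end{itemize}
The three conditions concern disjoint sets of edges, and the two paths share no edge. Thus~$\P(D_j)=u_m\,p^{2j}q^2(1-q)^{j-1}$. Each~$D_j$ implies a collision at~$n$. Finally, the events are disjoint: for~$i<j$, the long edge starting at~$n-k-i$ is open on~$D_i$ and closed on~$D_j$.
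\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.3]
\draw[gray!50] (-1,0)--(7,0);
\draw[very thick] (0,0)--(2,0);
\draw[very thick] (5,0)--(7,0);
\draw[very thick] (0,0) to[bend left=45] (5,0);
\draw[very thick] (2,0) to[bend left=45] (7,0);
\draw[dashed] (1,0) to[bend left=45] (6,0);
\foreach \x in {0,...,7} {\fill (\x,0) circle (1.8pt);}
\node at (0,-0.3) {$m$};
\node at (2,-0.3) {$m+j$};
\node at (5,-0.3) {$m+k$};
\node at (7,-0.3) {$n$};
\end{tikzpicture}
\caption{The event~$D_j$ for~$j=2$ and~$k=5$. Thick edges are open and the dashed edge is closed.}
\label{fig:diamond}
\end{figure}

For the upper bound we use the BK inequality~\cite{BK85}, \cite[Section~2.3]{G99}. It states that, for increasing events depending on finitely many independent edges, the probability that they occur on pairwise disjoint sets of open edges is at most the product of their probabilities.

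\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Take two open paths that produce a collision at~$n$, and let~$m$ be their last common vertex before~$n$. Then~$0\to m$, and there are edge-disjoint open paths~$\gamma$ and~$\gamma'$ from~$m$ to~$n$, with~$\gamma$ ending in a long edge and~$\gamma'$ in a short one. Their first edges are different, so one is short and the other is long. This leaves three cases.
\begin{itemize}
\item[(a)] \emph{$\gamma$ is a single long edge.} Then~$m=n-k$ and~$\gamma'$ consists of~$k$ short edges.
\item[(b)] \emph{$\gamma$ starts with a short edge.} Then~$n-m=k+1+j$ for some~$j\ge0$. Deleting the first and last edges of both paths leaves connections~$m+1\to n-k$ and~$m+k\to n-1$, each spanning~$j$ levels.
\item[(c)] \emph{$\gamma$ starts with a long edge and has at least two edges.} Then~$n-m=2k+j$ for some~$j\ge0$. Deleting the first and last edges of both paths leaves connections~$m+k\to n-k$ and~$m+1\to n-1$, spanning~$j$ and~$j+2k-2$ levels.
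\end{itemize}
Case~(a) has probability at most~$u_{n-k}\,p^kq$. In cases~(b) and~(c), the deleted edges are two short and two long ones, and they are determined by~$m$ and~$n$. These four open edges, the two remaining connections and the connection~$0\to m$ occur disjointly. For a given~$j$, the BK inequality bounds the probabilities of the two cases by~$u_m\,p^2q^2u_j^2$ and~$u_m\,p^2q^2u_ju_{j+2k-2}$, respectively. Summing over~$j$ completes the proof.
\end{proof}

\begin{remark}
The BK inequality is needed only for the explicit error term. Let~$g_j$ be the expected number of open paths from~$0$ to~$j$. A union bound over~$(\gamma,\gamma')$ proves Lemma~\ref{lem:upper} with~$g_j^2$ and~$g_jg_{j+2k-2}$ in place of~$u_j^2$ and~$u_ju_{j+2k-2}$. We have~$g_j=p^j$ for~$j<k$ and~$g_j=pg_{j-1}+qg_{j-k}$ for~$j\ge k$. By induction, $g_j\le d^{-3j/4}$ for all~$j$ once~$k$ is so large that~$d^{-1/4}+d^{-k/4}\le1$. The computation above then gives~\eqref{eq:twosided} with~$O(d^{-3k/2})$ as its last term, which is enough for the~$o(d^{-2k})$ in Theorem~\ref{thm:main}.
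\end{remark}

\section{The critical curve}\label{sec:curve}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
Keep only the term~$j=1$ on the left of~\eqref{eq:twosided} and apply~\eqref{eq:trivial}. This gives~$\Delta\ge q^2d^kr\ge(1-pd)^2p^2d\cdot d^{-k}$. Now divide by~$d^k$.
\end{proof}

The same proposition settles Conjecture~1 of~\cite{CGR25}, which is derived there from an unproved assumption.

\begin{corollary}
For all~$d,k\ge2$ and~$\delta\in(0,d^{-1})$, the function~$p\mapsto q_c(p)$ is not concave on~$[0,\delta]$.
\end{corollary}

\begin{proof}
Otherwise~$\Delta(p)=pd+q_c(p)d^k-1$ would be concave on~$[0,\delta]$. Since~$\Delta(0)=0$, we would have~$\Delta(p)\ge p\,\Delta(\delta)/\delta$ on this interval, and~$\Delta(\delta)>0$ by Theorem~\ref{thm:strict}. But the upper bound in~\eqref{eq:twosided} shows that~$\Delta(p)=O(p^2)$ as~$p\downarrow0$.
\end{proof}

\end{document}
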